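\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}

\newcommand{\D}{\mathcal{D}}
\newcommand{\Dn}{\mathcal{D}^{\circ}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\title{\scshape What Targeted Advertising Can Win}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Which electoral outcomes can a challenger obtain with truthful but selective ads? \citet{T25} gives a sufficient condition for perfectly private ads and finds the best campaign against one left and one right group of voters. This paper gives a necessary and sufficient condition for every finite electorate, every voting rule in her model, and every pattern of who sees which ads. Privacy is not needed: the challenger can win if and only if some decisive coalition has no status quo voter and no two opposed voters who watch exactly the same channels. With private ads, the best set of winning policy outcomes is a unique interval, determined by one price per voter. Under simple majority with $2n+1$ equal groups, it improves on the best fixed-coalition campaign by a factor of up to $n$, and this bound is sharp.
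\end{abstract}

\noindent\textsc{keywords}: verifiable disclosure, targeted advertising, spillovers, voting

\noindent\textsc{jel classification}: D72, D82, D83

\section{Introduction}

A campaign reaches voters through many channels, such as mailings, local stations and online platforms. The audiences of these channels overlap, so an ad meant for one group is often seen by another. A campaign also has a choice of majorities, and the groups it courts may depend on what the candidate privately intends to do.

\citet{T25} studies targeted advertising in a spatial model. A challenger knows his policy outcome $x\in[-1,1]$, runs against a status quo at $0$, and may make any true statement about $x$. Her main result, Theorem 2, has two parts. First, with perfectly private ads, he wins with positive probability in some equilibrium if and only if some decisive coalition omits the voters whose bliss point is the status quo. Second, in a polarized election, an interval around $0$ is an equilibrium winning set if one fixed coalition can be persuaded to approve all of it. She finds the best equilibrium when there is one left and one right group, and leaves the general election open.

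This paper removes the privacy hypothesis from the first part, replaces the second by an exact characterization, and solves the general election. I let each voter watch an arbitrary nonempty set of channels, which includes public and private advertising as special cases.
\begin{itemize}
\item[I.] Theorem~\ref{thm:all} characterizes the equilibrium winning sets for every assignment of channels. Each vote must be optimal given the other votes that the voter can infer, and no loser may be able to win by revealing $x$ on a subset of the channels.
\item[II.] Theorem~\ref{thm:win} identifies the winnable elections. A left and a right voter can be persuaded together as soon as their sets of channels differ, even if one sees every ad that the other sees.
\item[III.] Theorem~\ref{thm:opt} covers private ads and, more generally, any assignment in which no voter watches all the channels of another. The characterization then uses one price per voter. It gives a formula for the challenger's best odds and shows that the best winning set is a unique interval.
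\end{itemize}

An example shows what a fixed coalition misses. Seven equal groups have quadratic loss and bliss points $0,\pm0.6,\pm0.8,\pm1$. The prior is uniform and the rule is simple majority. Public ads never elect the challenger, and the best fixed coalition elects him with probability about $67.5\%$.\footnote{Voter $-l$ can be persuaded to approve $[-1,b]$ if and only if $b^2\le(3l-1)(1-b)$, for $b\ge0$. The best fixed coalition is $\{\pm0.8,\pm1\}$.} Suppose instead that he tells voters $-0.6$, $-0.8$ and $-1$, respectively, whether $x$ lies in
\[
[-1,0.5],\qquad [-1,0]\cup[0.5,0.8],\qquad [-1,0]\cup[0.8,1],
\]
and treats the right voters symmetrically. Integrated against $dx$, the three left voters' gains on $[-1,0]$ are about $0.267$, $0.467$ and $0.667$. Their losses on the remaining pieces are about $0.192$, $0.441$ and $0.523$. Each therefore approves when told yes. At every $x$, the challenger has three votes from his own side and one from the other. He wins \emph{with certainty}, although every voter prefers the status quo ex ante.

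Section~\ref{sec:maj} develops this example. With quadratic loss and equal groups, a challenger further to the right recruits voters further to the left, and the best campaign is explicit when the groups are far enough from the center. I also find the largest possible gain over a fixed coalition. With unequal groups, the exact optimum is NP-hard to compute.

The closest earlier work, besides \citet{T25}, is \citet{T21}. For private messages, she describes equilibria through obedient sets of approved states and shows that the sender attains his commitment payoff. \citet{TZ25} treat one receiver with many actions. From these papers I take the use of partitions, skeptical beliefs and purification. The channel model and the idea of secret-sharing recommendations across channels come from \citet{GP19} and \citet{BTXZ22}; see also \citet{KT21}. Their senders have commitment power. Without it, the shares must be verifiable statements, and a new incentive constraint appears. Proposition~\ref{prop:gap} shows that this constraint can lower the odds from nearly one to nearly zero.

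Pricing obedience constraints is standard in private persuasion \citep{DX17}, as is randomizing over coalitions \citep{AB19,CGLW19}. \citet{CG20} give an example with commitment in which private signals win surely and public signals never do. \citet{S19} shows that a sender who needs only part of his audience can persuade by cheap talk. The additions here are the equilibrium characterization under arbitrary spillovers and the solution of the spatial problem.

\section{Model}

Apart from the channels, the model is that of \citet{T25}. Let $X=[-1,1]$, and let $V\subset X$ be a finite set of bliss points. ``Voter $v$'' is the group with bliss point $v$. There is a finite set $\K$ of channels, and voter $v$ watches a nonempty set $K_v\subseteq\K$. I call $(K_v)_{v\in V}$ the \emph{exposure}.
\begin{enumerate}
\item The challenger observes his policy outcome, or type, $x\in X$. Its prior $\mu_0$ is atomless and has full support.
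\item On each channel $k$ he posts a Borel set $m_k\subseteq X$ containing $x$. Voter $v$'s \emph{view} is $(m_k)_{k\in K_v}$.
\item Each voter approves or rejects.
\item The challenger wins, and gets $1$, if the set of approving voters belongs to the family $\D$ of \emph{decisive coalitions}. Otherwise he gets $0$. The family $\D$ is nonempty, is closed under supersets, and has no two disjoint members.
\end{enumerate}
\emph{Public advertising} has a single channel. \emph{Targeted advertising} has one private channel per voter.

Voting is expressive. Voter $v$'s net payoff from approval is a continuous function $\alpha_v$ with $\alpha_v(0)=0$, and her approval set is $A_v=\{x:\alpha_v(x)\ge0\}$.

\begin{assumption}\label{as:sp}
$\alpha_v$ is strictly increasing on $[-1,v]$ and strictly decreasing on $[v,1]$.
\end{assumption}

\begin{assumption}
Let $\mu\ne\delta_0$ be a belief with $\E_\mu\alpha_v\ge0$. Then
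\emph{(SC1)} $\E_\mu\alpha_w<0$ if $vw<0$, and
\emph{(SC2)} $\E_\mu\alpha_w\ge0$ if $0<v<w$ or $w<v<0$.
\end{assumption}

Quadratic preferences, $\alpha_v(x)=2vx-x^2$, satisfy both assumptions.

In an \emph{equilibrium}, every type posts messages that maximize his payoff. He may randomize, and play along the path is measurable. Each voter's posterior is a conditional distribution of $x$ given her view. After every view, on or off the path, it is concentrated on the intersection of the messages she sees. She approves if and only if her expected net payoff is nonnegative. Following Titova, voter $0$ always rejects. Write
\begin{gather*}
N=V\setminus\{0\},\qquad \Dn=\{D\in\D:D\subseteq N\},\\
F(x)=\{v\in N:x\in A_v\},\qquad A^*=\{x:F(x)\in\D\}.
\end{gather*}
Under complete information, $F(x)$ is the set of approvers and $A^*$ is the set of winners. The election is \emph{polarized} if $\Dn\neq\varnothing$ and each member of $\Dn$ contains a left voter ($v<0$) and a right voter ($v>0$). In that case $A^*=\{0\}$.

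Votes are determined by messages, so in equilibrium each type wins with probability $0$ or $1$. A Borel set $W$ is \emph{implementable} if, up to a null set, it is the set of winners in some equilibrium. The \emph{odds} of that equilibrium are $\mu_0(W)$. The election is \emph{winnable} if some equilibrium has positive odds.

\section{Analysis}

A \emph{vote map} is a Borel function $x\mapsto S(x)\subseteq N$. A \emph{random coalition} is a random subset of $N$, jointly distributed with $x\sim\mu_0$. To pass from the second to the first, I use the theorem of \citet{DWW51}, abbreviated DWW. Given finitely many finite atomless signed measures $\nu_i$ on $X$ and finitely many Borel functions $\pi_j\ge0$ that sum to one, it provides a Borel partition $(X_j)$ with $\nu_i(X_j)=\int\pi_j\,d\nu_i$ for all $i,j$.

\begin{lemma}\label{lem:sel}
Let $\cS(x)$ be a family of subsets of $N$ that is Borel in $x$ and almost everywhere nonempty. Let $f(x,S)\in\R^d$ be bounded and Borel. Let $\mathcal Z$ be the set of vectors $\E f(x,S)$ over random coalitions with $S\in\cS(x)$ almost surely. Then $\mathcal Z$ is compact and convex, each of its points is attained by a vote map with $S(x)\in\cS(x)$ almost everywhere, and
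\[
\max_{z\in\mathcal Z}p\cdot z=\int\max_{S\in\cS(x)}p\cdot f(x,S)\,d\mu_0 .
\]
The set $\mathcal Z$ meets $\R^d_+$ if and only if this quantity is nonnegative for all $p\in\R^d_+$.
\end{lemma}

\begin{proof}
The admissible conditional probabilities $\pi_S(x)$ form a convex, weak$^*$ compact subset of $L^\infty(\mu_0)^{2^N}$, and $\mathcal Z$ is a continuous linear image of it. For purification, apply DWW to the measures with densities $f_i(\cdot,S)$ and $\one(S\notin\cS(\cdot))$. The formula follows from pointwise maximization. The last claim follows by strictly separating $\mathcal Z$ from $\R^d_+$ when they are disjoint.
\end{proof}

\subsubsection*{Implementable Outcomes}

Spillovers constrain the challenger in two ways. First, voter $v$ can infer the vote of everyone in
\[
O_v=\{w\in N:K_w\subseteq K_v\}.
\]

\begin{definition}
For $v\in N$ and $T\subseteq O_v$, call $E_{v,T}=\{x:S(x)\cap O_v=T\}$ a \emph{cell} of $v$. The vote map is \emph{obedient} if every cell of positive measure satisfies
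\[
v\in T\iff\int_{E_{v,T}}\alpha_v\,d\mu_0\ge0 .
\]
\end{definition}

Second, a type $x$ approved by $S$ can keep his messages on a set $K$ of channels and post $\{x\}$ on the others. He is then approved by
\[
S[K,x]=\{v\in S:K_v\subseteq K\}\cup\{v\in F(x):K_v\not\subseteq K\}.
\]

\begin{definition}
A set $S\subseteq N$ is a \emph{stable defeat} at $x$ if $S[K,x]\notin\D$ for every $K\subseteq\K$. Let $\cS_W(x)=\Dn$ for $x\in W$, and let $\cS_W(x)$ be the family of stable defeats at $x$ for $x\notin W$.
\end{definition}

Note that $S[\K,x]=S$, $S[\varnothing,x]=F(x)$ and $F(x)[K,x]=F(x)$. Hence there is no stable defeat at $x\in A^*$, while $F(x)$ is one at $x\notin A^*$.

For $\varepsilon>0$, define a vector $f^\varepsilon$ with one coordinate for each $v\in N$ and $T\subseteq O_v$:
\[
f^\varepsilon_{v,T}(x,S)=\one(S\cap O_v=T)\cdot
\begin{cases}\alpha_v(x)&\text{if }v\in T,\\ -\alpha_v(x)-\varepsilon&\text{if }v\notin T.\end{cases}
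\]
The margin $\varepsilon$ accounts for the fact that an indifferent voter approves.

\begin{theorem}\label{thm:all}
For every election, exposure and Borel set $W$, the following are equivalent.
\begin{enumerate}
\item[(a)] $W$ is implementable.
\item[(b)] Some obedient vote map has $S(x)\in\cS_W(x)$ almost everywhere.
\item[(c)] There is $\varepsilon>0$ such that, with the convention $\max\varnothing=-\infty$,
\[
\int\max_{S\in\cS_W(x)}p\cdot f^\varepsilon(x,S)\,d\mu_0\ge0\quad\text{for all }p\ge0 .
\]
\end{enumerate}
Every implementable set is implementable in pure strategies.
\end{theorem}

\begin{proof}
There are finitely many cells. A vote map is therefore obedient if and only if $\int f^\varepsilon(x,S(x))\,d\mu_0\ge0$ for some $\varepsilon>0$. By Lemma~\ref{lem:sel}, (b) and (c) are equivalent.

Assume (a), and let $S$ be the random coalition of approvers in equilibrium. A loser can obtain each set $S[K,x]$ by deviating, so $S\in\cS_W(x)$ almost surely. The event $\{S\cap O_v=T\}$ is determined by $v$'s view. If it has positive probability, the expectation of $\alpha_v$ on it is nonnegative when $v\in T$ and negative otherwise. Lemma~\ref{lem:sel} gives a vote map that selects from $\cS_W$ and preserves all these probabilities and expectations. This proves (b).

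Now assume (b). I construct a pure equilibrium.

\paragraph{Preliminaries.}
An \emph{array} $s$ consists of one bit $s_{w,k}$ for each $w\in N$ and $k\in K_w$. It encodes the coalition $\Sigma(s)=\{w:\sum_{k\in K_w}s_{w,k}\text{ is odd}\}$. Each subset of $N$ is encoded by exactly $Q=\prod_{w\in N}2^{|K_w|-1}$ arrays. By DWW, split each set $\{x:S(x)=S\}$ into $Q$ pieces $X_s$, indexed by the arrays that encode $S$, so that
\begin{equation}\label{eq:split}
\int_{X_s}\alpha_v\,d\mu_0=\frac1Q\int_{\{x:S(x)=\Sigma(s)\}}\alpha_v\,d\mu_0\qquad\text{for all }v\in N.
\end{equation}
Each type now has an array. Let $X^0$ be the null set consisting of the null pieces and the types with $S(x)\notin\cS_W(x)$.

\paragraph{Messages and beliefs.}
A type $x\in X^0$ posts $\{x\}$ on every channel. Any other type posts on channel $k$ the set of types outside $X^0$ whose bits $(s_{w,k})_{w:\,k\in K_w}$ agree with his own. Call these messages, and the views that these types generate, \emph{regular}. The regular messages on a channel are pairwise disjoint and have positive measure. The intersection $Y$ of the messages in a regular view also has positive measure, and it is exactly the set of types that generate the view. After that view the belief is $\mu_0(\cdot\mid Y)$.

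After any other view, voter $v$'s belief is a point mass in the intersection of her messages, chosen outside $A_v$ if possible. She then approves only if the true type lies in $A_v$. These beliefs are correct when $x\in X^0$.

\paragraph{On-path behavior.}
Fix $x\notin X^0$ and $v\in N$. Let $Y$ be the intersection of $v$'s messages, and let $T=S(x)\cap O_v$. Count the arrays that agree with that of $x$ on the channels $K_v$ and encode a given coalition $S$. There are none unless $S\cap O_v=T$, since $v$ sees all the bits of each $w\in O_v$. She misses at least one bit of every other $w$. So if $S\cap O_v=T$, the count is
\[
Q_v=\prod_{w\in N\setminus O_v}2^{|K_w\setminus K_v|-1},
\]
which does not depend on $S$. Summing \eqref{eq:split} gives
\[
\int_Y\alpha_v\,d\mu_0=\frac{Q_v}{Q}\int_{E_{v,T}}\alpha_v\,d\mu_0 .
\]
The cell $E_{v,T}$ contains $Y$ and so has positive measure. By obedience, $v$ approves if and only if $v\in S(x)$. Thus a type outside $X^0$ wins if and only if he is in $W$.

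\paragraph{No profitable deviations.}
Suppose that $x\notin X^0$ deviates, and let $K$ be the set of channels on which his message is unchanged. He belongs to only one regular message per channel. Every voter with $K_v\not\subseteq K$ therefore has a view that is not regular, and the set of approvers is contained in $S(x)[K,x]$. If $x\notin W$, this set is not decisive. A type in $X^0$ cannot post any regular message, so he obtains at most $F(x)$, which he already has.
\end{proof}

By Lemma~\ref{lem:sel} and the minimax theorem, the supremum of the equilibrium odds under any exposure is therefore
\[
\sup_{\varepsilon>0}\ \inf_{p\ge0}\int\max_S\big\{\one(S\in\D)+p\cdot f^\varepsilon(x,S)\big\}\,d\mu_0,
\]
where $S$ ranges over $\Dn$ and the stable defeats at $x$.

\subsubsection*{Winnable Elections}

Whether these odds are positive has a purely combinatorial answer.

\begin{theorem}\label{thm:win}
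For every exposure, the election is winnable if and only if some $D\in\Dn$ contains no pair $v<0<w$ with $K_v=K_w$.
\end{theorem}

Under public advertising, $D$ must lie on one side of the status quo. Under targeted advertising, any $D\in\Dn$ will do. These two cases are the first parts of Theorems 1 and 2 in \citet{T25}.

\begin{proof}
If the election is winnable, some obedient vote map equals some $D\in\Dn$ on a set of positive measure. Suppose that $v<0<w$ belong to $D$ and $K_v=K_w$. The set $E=\{x:v,w\in S(x)\}$ is a union of cells of $v$ on which she approves, and likewise for $w$. Both then approve under $\mu_0(\cdot\mid E)$, contrary to (SC1).

Conversely, let $D$ be as stated. The idea is to hide a few winners among decoy types, with decoys that imitate them on more channels being much rarer.

\paragraph{Preliminaries.}
Assign a sign $\sigma(K)\in\{-,+\}$ to every nonempty $K\subseteq\K$ so that $\sigma(K_v)$ is the sign of $v$ for all $v\in D$. Let
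\[
G=\{v\in N:\sigma(K_v)\text{ is the sign of }v\}\supseteq D.
\]
Let $I_+=[\delta,2\delta]$ and $I_-=-I_+$, where $2\delta=\min_{v\in N}|v|$. On these intervals each $\alpha_v(x)$, $v\in N$, has the sign of $vx$ and is bounded away from zero. In particular, $F$ is constant on each. Choose an inclusion-minimal $K^*\subseteq\K$ such that $G[K^*,x]\in\D$ on at least one of the two intervals, and call that interval $I$. Such a set exists because $G[\K,x]=G\in\D$.

For small $\varepsilon>0$, choose pairwise disjoint sets
\[
Z\subset I,\quad \mu_0(Z)=\varepsilon^{|K^*|+1};\qquad
Z_K\subset I_{\sigma(K)},\quad\mu_0(Z_K)=\varepsilon^{|K|}\quad(\varnothing\ne K\subseteq K^*).
\]
Let $K(x)$ equal $K^*$ on $Z$, $K$ on $Z_K$, and $\varnothing$ elsewhere. Define $S(x)=G[K(x),x]$ and $W=\{x:S(x)\in\D\}$. Then $Z\subseteq W$. It remains to check condition (b) of Theorem~\ref{thm:all}.

\paragraph{Obedience.}
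Fix $v\in N$, and let $Y=\{x:K_v\subseteq K(x)\}$. Outside $Y$, we have $v\in S(x)$ if and only if $\alpha_v(x)\ge0$. On $Y$, we have $S(x)\cap O_v=G\cap O_v$, so $Y$ lies within one cell of $v$. If $Y$ is nonempty, it consists of $Z_{K_v}$ and a remainder of measure $O(\varepsilon^{|K_v|+1})$. For small $\varepsilon$, the integral $\int_Y\alpha_v\,d\mu_0$ is thus positive if $v\in G$ and negative otherwise. The integral over every cell of positive measure has the required sign.

\paragraph{Stability.}
Let $x\notin W$ and $K\subseteq\K$. By definition, $S(x)[K,x]=G[K\cap K(x),x]$. If $K(x)\subseteq K$, this set is $S(x)\notin\D$. Otherwise $x\in I_-\cup I_+$ and $K\cap K(x)$ is a proper subset of $K^*$. The set is then not decisive, by the minimality of $K^*$.
\end{proof}

\subsubsection*{Optimal Targeted Advertising}

Call the exposure \emph{separated} if $O_v=\{v\}$ for all $v\in N$. Targeted advertising is separated, and so are many exposures in which no ad is private. Define voter $v$'s \emph{cost} and \emph{budget} by
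\[
c_v(x)=\max\{-\alpha_v(x),0\},\qquad B_v=\int_{A_v}\alpha_v\,d\mu_0>0\qquad(v\in N).
\]
A random coalition is \emph{affordable} if
\begin{equation}\label{eq:budget}
\E\big[c_v(x)\one(v\in S)\big]\le B_v\quad\text{for all }v\in N .
\end{equation}
The set of approvers is affordable under any information structure, with or without commitment, because $\E[\alpha_v(x)\one(v\in S)]\ge0$. For prices $p\in\R^N_+$, the cost of the cheapest decisive coalition at $x$ is
\begin{equation}\label{eq:C}
C_p(x)=\min_{D\in\Dn}\sum_{v\in D}p_vc_v(x).
\end{equation}

\begin{theorem}\label{thm:opt}
Suppose that the exposure is separated and $\Dn\ne\varnothing$.
\begin{enumerate}
\item A Borel set $W$ is implementable if and only if $\mu_0(A^*\setminus W)=0$ and
\begin{equation}\label{eq:test}
\int_WC_p\,d\mu_0\le p\cdot B\quad\text{for all }p\in\R^N_+ .
\end{equation}
\item The highest equilibrium odds are
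\begin{equation}\label{eq:value}
P^*=\min_{p\in\R^N_+}\Big\{p\cdot B+\int(1-C_p)^+\,d\mu_0\Big\}.
\end{equation}
This is also the maximum of $\Pr(S\in\D)$ over affordable random coalitions.
\item The implementable set $W^*$ of measure $P^*$ is unique up to null sets. For every minimizer $p$ in \eqref{eq:value},
\[
W^*=\{x:C_p(x)\le1\}=[a,b],\qquad a<0<b .
\]
In every equilibrium with odds $P^*$, a winner's set of approvers almost surely attains the minimum in \eqref{eq:C}.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Part 1.} Apply Lemma~\ref{lem:sel} to $f_v(x,S)=B_v-c_v(x)\one(v\in S)$, with $\cS(x)=\Dn$ on $W$ and $\cS(x)=2^N$ elsewhere. It shows that \eqref{eq:test} holds if and only if some affordable vote map is decisive almost everywhere on $W$. Necessity follows, since equilibrium approvers are affordable and types in $A^*$ can win by revealing $x$.

Conversely, take such a vote map $S$. Let $S'(x)=S(x)\cup F(x)$ on $W$ and $S'(x)=F(x)$ elsewhere. Voters in $F(x)$ have zero cost, so $S'$ is affordable. By separation, voter $v$ has two cells, $M_v=\{x:v\in S'(x)\}$ and its complement. Since $A_v\subseteq M_v$,
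\[
\int_{M_v}\alpha_v\,d\mu_0=B_v-\int_{M_v}c_v\,d\mu_0\ge0,
\]
and $\alpha_v<0$ outside $M_v$. So $S'$ is obedient. Almost every $x\notin W$ lies outside $A^*$, where $F(x)$ is a stable defeat. Theorem~\ref{thm:all} now implements $W$.

\emph{Part 2.} By Lemma~\ref{lem:sel}, a vote map $S$ maximizes $\Pr(S\in\D)$ subject to \eqref{eq:budget}. We may add $F(x)$ to $S(x)$ at no cost. The set $\{x:S(x)\in\D\}$ then contains $A^*$ and is implementable by part 1. So the maximum equals the highest equilibrium odds.

By the same lemma, this problem maximizes a linear function on a compact convex set subject to finitely many linear constraints. The empty coalition satisfies all of them strictly. Lagrangian duality therefore holds with an attained minimum. This gives \eqref{eq:value}, because
\[
\max_{S\subseteq N}\Big\{\one(S\in\D)-\sum_{v\in S}p_vc_v(x)\Big\}=(1-C_p(x))^+ .
\]

\emph{Part 3.} Let $S$ be the set of approvers in an equilibrium with odds $P^*$, and let $p$ be a minimizer. Then
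\[
P^*\le p\cdot B+\E\Big[\one(S\in\D)-\sum_{v\in S}p_vc_v(x)\Big]\le p\cdot B+\int(1-C_p)^+d\mu_0=P^* .
\]
So the bracket equals $(1-C_p(x))^+$ almost surely. Hence the challenger wins where $C_p<1$, loses where $C_p>1$, and uses a cheapest coalition when he wins.

Let $0\le x<y$. By Assumption~\ref{as:sp}, $c_v(x)\le c_v(y)$, strictly if $c_v(y)>0$. Evaluating at $x$ a coalition that is cheapest at $y$ gives $C_p(x)\le C_p(y)$, strictly if $C_p(y)>0$. The same holds for $y<x\le0$. Since $C_p$ is continuous and $C_p(0)=0$, the set $\{C_p\le1\}$ is a closed interval with $0$ in its interior. The set $\{C_p=1\}$ has at most two points, which gives uniqueness.
\end{proof}

Titova's sufficient condition is the special case in which one coalition $D$ is used on all of $W=[a,b]$, so that $\int_a^bc_v\,d\mu_0\le B_v$ for every $v\in D$. Her finding that polarization helps the challenger extends from two groups to all polarized elections, and to every outcome.

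\begin{corollary}
Consider a polarized election with separated exposure. Move some voters further from $0$ on their own sides, keeping the bliss points distinct and the rule and channels fixed. If (SC2) holds between each old and new bliss point, every implementable set remains implementable.
\end{corollary}

\begin{proof}
Take a vote map as in Theorem~\ref{thm:all}(b), and let $M_v=\{x:v\in S(x)\}$. By (SC2), the inequality $\int_{M_v}\alpha_v\,d\mu_0\ge0$ survives the move. So the map remains affordable, and \eqref{eq:test} holds. The set $A^*=\{0\}$ is null.
\end{proof}

By part 2 of Theorem~\ref{thm:opt}, commitment has no value under separated exposure. Without separation this conclusion fails as badly as it can.

\begin{proposition}\label{prop:gap}
For every $\delta>0$ there are a prior, an exposure and a polarized election, with five equal groups, quadratic preferences and simple majority, such that every equilibrium has odds below $\delta$. Yet a challenger who commits to signals on the same channels wins with probability above $1-\delta$.
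\end{proposition}

The proofs of all propositions are in the appendix.

\section{Majority Election}\label{sec:maj}

This section assumes targeted advertising and simple majority, with the median voter at the status quo.

\begin{definition}
A \emph{majority election} has $2n+1$ equal groups with bliss points
\[
-l_n<\dots<-l_1<0<r_1<\dots<r_n .
\]
A coalition is decisive if it has at least $n+1$ groups.
\end{definition}

\subsection*{The Best Campaign}

Assign consecutive intervals of right policy outcomes to the left voters, starting with the most moderate voter and spending each budget in turn. Formally, let $b_0=0$, and let $b_i$ be the largest $b\in[b_{i-1},1]$ with $\int_{b_{i-1}}^{b}c_{-l_i}\,d\mu_0\le B_{-l_i}$. Symmetrically, let $a_0=0$, and let $a_i$ be the smallest $a\in[-1,a_{i-1}]$ with $\int_a^{a_{i-1}}c_{r_i}\,d\mu_0\le B_{r_i}$.

\begin{proposition}\label{prop:explicit}
Consider a majority election with quadratic preferences and any prior.
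\begin{enumerate}
\item Let $p$ be a minimizer in \eqref{eq:value}. On the interval $\{x>0:0<C_p(x)<1\}$, the cheapest coalition is unique except at finitely many points. As $x$ increases, it changes only by replacing members with voters further to the left. The mirror statement holds for $x<0$.
\item $P^*\le\mu_0([a_n,b_n])$. If $[a_n,b_n]\subseteq[-2l_1,2r_1]$, as is always the case when $l_1,r_1\ge1/2$, then $W^*=[a_n,b_n]$. It is attained by using all right voters and voter $-l_i$ on $(b_{i-1},b_i]$, and all left voters and voter $r_i$ on $[a_i,a_{i-1})$.
\end{enumerate}
\end{proposition}

The reason is comparative advantage. A moderate left voter's loss grows proportionally faster in $x$ than an extreme left voter's. Her budget is therefore best spent near the status quo.

\subsection*{The Gain from Changing Coalitions}

Let $P^{\mathrm{fix}}$ be the largest measure of an interval $[a,b]\ni0$ such that some $D\in\Dn$ has $\int_a^bc_v\,d\mu_0\le B_v$ for all $v\in D$. No equilibrium constructed in Theorem 2 of \citet{T25} has higher odds.

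\begin{proposition}\label{prop:ratio}
In every majority election, $P^*\le nP^{\mathrm{fix}}$. For each $n$, the factor $n$ is best possible, even with quadratic preferences.
\end{proposition}

\subsection*{Unequal Groups}

One might hope to replace \eqref{eq:value} by a recursion like that of Proposition~\ref{prop:explicit} in every election. Unless $\mathrm P=\mathrm{NP}$, no efficient exact procedure exists, even in the leading example.

\begin{proposition}\label{prop:hard}
Let preferences be quadratic, the prior uniform and the rule simple majority. Given the rational bliss points and group sizes of a polarized election, it is NP-hard to decide whether $P^*=1$.
\end{proposition}

\section{Discussion and Conclusion}

The results describe the set of equilibrium outcomes and do not select among them. Full revelation is always an equilibrium. They concern finitely many groups of expressive voters, and with overlapping channels the messages in Theorem~\ref{thm:all} may be complicated sets. I close with three consequences.

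\subsection*{Cheap Talk}

\citet{T25} remarks that unverifiable ads cannot swing an otherwise unwinnable election. This is true with one left and one right group. With more groups the mechanism of \citet{S19} applies, and the example in the introduction needs no evidence at all.

\begin{proposition}\label{prop:cheap}
Consider targeted advertising in a polarized election. If messages need not contain $x$, every equilibrium has odds $0$ or $1$, and odds $1$ are attainable if and only if $P^*=1$. With quadratic preferences, $P^*=1$ for some atomless full-support prior if and only if $\bigcap_{D\in\Dn}D$ does not contain both a left and a right voter.
\end{proposition}

\subsection*{Citizen-Candidates and Probabilistic Voting}

Suppose that the exposure is separated and that the challenger's payoff $u(x,S)$ is bounded, Borel, and nondecreasing in the set $S$ of approvers. By Lemma~\ref{lem:sel}, a vote map with $S(x)\supseteq F(x)$ maximizes $\E u$ among affordable random coalitions. It is obedient, as in the proof of Theorem~\ref{thm:opt}. In the construction of Theorem~\ref{thm:all}, a deviation can only shrink the set of approvers, because $S(x)[K,x]\subseteq S(x)$. A pure equilibrium thus attains the commitment payoff, which by the same duality equals
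\[
\min_{p\in\R^N_+}\Big\{p\cdot B+\int\max_{S\subseteq N}\Big[u(x,S)-\sum_{v\in S}p_vc_v(x)\Big]d\mu_0\Big\}.
\]
For targeted advertising, this settles two extensions that Titova leaves open. With an uncertain voting rule, take $u(x,S)$ to be the probability that $S$ is decisive. For a citizen-candidate who gains $g(x)\ge0$ from winning, take $u(x,S)=g(x)\one(S\in\D)$. At minimizing prices, he wins where $C_p<g$ and loses where $C_p>g$.

\subsection*{Information Spillovers}

Partial transparency can achieve very little. Spillovers that leave the exposure separated do not remove a single equilibrium outcome. In a majority election, Theorem~\ref{thm:win} shows that the status quo is safe only if all left and right voters watch exactly the same channels. Indeed, if some voter's channels are shared by no voter on the opposite side, she and that whole side form a suitable coalition. If at least two different sets of channels are each watched on both sides, choose a largest one-sided group within each audience. This also gives $n+1$ voters, with one exception to the claim: every audience may be split exactly evenly. Stated precisely, then, a majority election is unwinnable if and only if each set of channels is watched by as many left as right voters.

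\appendix
\section*{Appendix}

\subsubsection*{Proof of Proposition~\ref{prop:gap}}

The voters are $L=-1$, $\ell=-z$, $0$, $r$ and $R=1$, so any three of $L,\ell,r,R$ are decisive. Let $K_L=K_0=\{1\}$, $K_\ell=\{1,2\}$ and $K_r=K_R=\{1,3\}$. Fix $\eta\in(0,1)$. Define $z$ by $(1-\eta)z=(1+\eta)\eta r$, and take $r>0$ so small that $r,z<1/2$ and
\begin{equation}\label{eq:gap}
(1+\eta)(1-z)-(1+r)>0,\qquad (1-r)-(1-\eta^2)(1+z)>0 .
\end{equation}
Take atomless full-support priors that converge weakly to $(1-\eta)\delta_{-2z}+\eta\delta_{2r}$ and whose mass outside $[-2z,2r]$ tends to zero. All $o(1)$ terms refer to this sequence and are uniform over equilibria.

\emph{Commitment.} Channel 1 is silent, and channel 2 reveals $x$. Channel 3 says yes when $x\ge0$, and with probability $1-\eta$ when $x<0$. The limits of $\E\alpha_L$ and $\E[\alpha_R\one(\text{yes})]$ are $4\eta r$ times the two expressions in \eqref{eq:gap}. So eventually $L$, $\ell$ and $R$ all approve when $x\in[-2z,0)$ and channel 3 says yes. The odds are at least $(1-\eta)^2-o(1)$.

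\emph{Equilibrium.} Take a vote map as in Theorem~\ref{thm:all}(b). The positive parts of $\alpha_\ell$ and $\alpha_r$ vanish at $-2z$ and $2r$, so $B_\ell$ and $B_r$ are $o(1)$. Also $c_\ell(2r)>0$ and $c_r(-2z)>0$. By \eqref{eq:budget}, voter $\ell$ approves only an $o(1)$ mass of positive types, and voter $r$ approves only an $o(1)$ mass of negative types.

Let $E$ be the set where $L$ and $R$ approve and $r$ rejects. It is a cell of $R$. For $x\in E\cap(0,2r]$, the set $S(x)[\{1\},x]=\{L,r,R\}$ is decisive. Almost every such type therefore wins, which requires $\ell$'s approval. So the positive types in $E$ have mass $o(1)$. Since $\int_E\alpha_R\,d\mu_0\ge0$ and $\alpha_R(-2z)<0$, the negative types in $E$ have mass $o(1)$ as well. Every winner is approved by $r$ or lies in $E$. Hence negative winners have mass $o(1)$, and the odds are at most $\eta+o(1)$. Taking $\eta$ small completes the proof. \qed

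\subsubsection*{Proof of Proposition~\ref{prop:explicit}}

\emph{Part 1.} For $x>0$ we have $p_vc_v(x)=x\,p_v(x-2v)^+$. If $C_p(x)>0$, the $(n+1)$st smallest of the numbers $p_v(x-2v)^+$ is some $t>0$. A cheapest coalition then has exactly $n+1$ members: all voters whose number is below $t$, and some whose number equals $t$. The lines $p_v(x-2v)$ with $p_v>0$ have distinct roots, so they meet at only finitely many points. Among the voters tied at $t$ at a point $x_0$, the slope $p_v=t/(x_0-2v)$ increases with $v$. The rightmost of them are thus cheapest just before $x_0$, and the leftmost just after.

\emph{Part 2.} Write $c_i$, $B_i$ and $p_i$ for the cost, budget and price of voter $-l_i$. I choose these prices so that, whatever the right voters' prices,
\begin{equation}\label{eq:half}
\sum_ip_iB_i+\int_0^1(1-C_p)^+\,d\mu_0\le\mu_0([0,b_n]).
\end{equation}
If $b_n=1$, take zero prices. Otherwise $0<b_1<\dots<b_n<1$, and all $n$ budgets bind. Choose positive prices with
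\[
p_nc_n(b_n)=1,\qquad p_ic_i(b_i)=p_{i+1}c_{i+1}(b_i)\quad(i<n).
\]
The ratio $c_i/c_{i+1}=(x+2l_i)/(x+2l_{i+1})$ is increasing for $x>0$. Hence $h=\min_jp_jc_j$ equals $p_ic_i$ on $[b_{i-1},b_i]$. It follows that $\sum_ip_iB_i=\int_0^{b_n}h\,d\mu_0$. The function $h$ is increasing on $[0,1]$, and $h(b_n)=1$. Every coalition in $\Dn$ has a left voter, so $C_p\ge h$. This proves \eqref{eq:half}. Choose the right voters' prices symmetrically and add the two inequalities. Then \eqref{eq:value} gives $P^*\le\mu_0([a_n,b_n])$.

If $[a_n,b_n]\subseteq[-2l_1,2r_1]$, the voters on the same side as $x$ have zero cost throughout $[a_n,b_n]$. The stated coalitions are therefore affordable. So $[a_n,b_n]$ is implementable, and it equals $W^*$ by uniqueness. \qed

\subsubsection*{Proof of Proposition~\ref{prop:ratio}}

Take an affordable vote map that is decisive on $W^*$. Let $\beta_v$ and $\gamma_v$ be the masses of positive and negative types that $v\in N$ approves. Write $\beta_{(i)}$ and $\gamma_{(i)}$ for the $i$th smallest values. Any $n$ voters in $N$ include an approver of each winner, so
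\[
\sum_{i=1}^n\beta_{(i)}+\sum_{i=1}^n\gamma_{(i)}\ge P^* .
\]
Hence $\beta_{(i)}+\gamma_{(n+1-i)}\ge P^*/n$ for some $i\le n$. Delete from $N$ the $i-1$ voters with the lowest $\beta_v$ and the $n-i$ voters with the lowest $\gamma_v$. The remaining set $D$ has at least $n+1$ voters. Choose $a\le0\le b$ with $\mu_0([0,b])=\beta_{(i)}$ and $\mu_0([a,0])=\gamma_{(n+1-i)}$. Each $v\in D$ approves at least these masses on the two sides, and $c_v$ is nondecreasing in $|x|$ on each side. Therefore $\int_a^bc_v\,d\mu_0\le B_v$, and $P^{\mathrm{fix}}\ge P^*/n$.

For sharpness, the case $n=1$ is immediate. Let $n\ge2$ and $z=(n-1)/(n+1)$, so that $(1-z)/(1+z)=1/n$. Let all $l_i$ and $r_i$ decrease to $1/2$, and let the priors converge weakly to $(\delta_{-z}+\delta_z)/2$. For every $v\in N$,
\[
B_v\to z(1-z)/2,\qquad \int c_v\,d\mu_0\to z(1+z)/2 .
\]
Thus $\theta=\min\{1/n,\ \min_vB_v/\!\int c_v\,d\mu_0\}$ tends to $1/n$. At each $x$, take all voters on the side of $x$, and add each opposite voter with probability $\theta$, on disjoint events. This random coalition is affordable, so $P^*\ge n\theta\to1$.

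A fixed coalition contains a left voter, whose cost at $z$ tends to $z(1+z)$. Her budget forces $\mu_0([0,b])\le1/(2n)+o(1)$. The same holds on the other side, so $P^{\mathrm{fix}}\le1/n+o(1)$. \qed

\subsubsection*{Proof of Proposition~\ref{prop:hard}}

I reduce from \textsc{Partition}, as \citet{EGGW07} do for the least core of a weighted voting game. Given positive integers $w_1,\dots,w_m$ with sum $2t$, where $t$ is an integer, the question is whether some of them sum to $t$. Put $w_0=t$, $\varepsilon=1/(10t)$ and $l_i=2/3+\varepsilon i/m$ for $0\le i\le m$. Place weight $w_i$ at each of $-l_i$ and $l_i$, and weight $2t-1$ at $0$. The total weight is $8t-1$. A majority needs $4t$ and each side has $3t$, so the election is polarized.

Omit the constant density $1/2$. Voter $\pm l_i$ has budget $l_i-1/3$. Her cost is zero on her own side and integrates to $l_i+1/3$ on the other.

If a partition exists, each side splits into three blocks of weight $t$. At each $x$, take the side of $x$ and a uniformly random opposite block. This is affordable because $(l_i+1/3)/3\le l_i-1/3$. So $P^*=1$.

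Suppose that no partition exists but some affordable vote map is decisive almost everywhere. Let $\nu$ be the probability measure on $[0,1]$ with density $x^2+4x/3$, which is at most $c_{-l_i}(x)$. Under $\nu$, each left voter approves with probability at most $1/3+\varepsilon$. The expected weight of left approvers is thus at most $t+3t\varepsilon$. That weight is almost surely at least $t$, and it is at least $t+1$ when voter $-l_0$ rejects. Its expectation is therefore at least $t+2/3-\varepsilon$. This is a contradiction, since $3t\varepsilon=3/10$ and $\varepsilon\le1/10$. \qed

\subsubsection*{Proof of Proposition~\ref{prop:cheap}}

Under cheap talk all types have the same messages, so either all win or none does. If all win, affordability gives $P^*=1$. Conversely, suppose that $P^*=1$. Take an affordable vote map with $F(x)\subseteq S(x)\in\Dn$ for every $x$, modifying it on a null set if needed. Tell each voter whether she is in $S(x)$. She approves when she is, so every type wins and none can gain by deviating.

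If a left and a right voter belong to every coalition in $\Dn$ and $P^*=1$, both approve almost surely. Both then approve under the prior, contrary to (SC1).

Otherwise, by symmetry, $N\setminus\{v\}\in\Dn$ for each of the $k$ left voters $v$. Let $S=N$ for $x\le0$. For $x>0$, let $S$ be $N$ with a uniformly random left voter removed. Choose $\rho>1$ with $\rho(1-1/k)<1$, and put prior masses in the ratio $1:\rho$ on $-\varepsilon$ and $\varepsilon$. Up to normalization, the slack in \eqref{eq:budget} is
\[
2v\varepsilon(\rho-1)-O(\varepsilon^2)\ \text{ for }v>0,\qquad
2|v|\varepsilon\big(1-\rho(1-1/k)\big)-O(\varepsilon^2)\ \text{ for }v<0 .
\]
Both are positive for small $\varepsilon$. Each slack is the integral of a continuous function of $x$, because $c_v(0)=0$. It therefore remains positive for nearby atomless full-support priors, and for those priors $P^*=1$. \qed

\end{document}
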